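\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[Hypergeometric transformations and Wolfart's problem]
{Algebraic transformations of Gauss hypergeometric functions and Wolfart's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the algebraic relations between Gauss hypergeometric functions $F(a,b;c;x)$ with rational parameters, when the arguments $x$ are algebraic functions of one variable. We determine the changes of variable that produce such relations. This settles the part of a problem of Wolfart that is left open in \cite{Sh}.

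We begin with some notation. Let $K$ be the algebraic closure of $\bC(z)$. A \emph{triple} is an element $\theta=(\alpha,\beta,\gamma)$ of $\bQ^3$. To it we attach the equation
\[
E_\theta:\quad y''+\tfrac12Q_\theta\,y=0,\qquad
Q_\theta=\frac{1-\alpha^2}{2x^2}+\frac{1-\beta^2}{2(1-x)^2}+\frac{1-\alpha^2-\beta^2+\gamma^2}{2x(1-x)}.
\]
For $\theta=(1-c,\,c-a-b,\,a-b)$, the function $x^{(1-\alpha)/2}(1-x)^{(1-\beta)/2}F(a,b;c;x)$ is a solution. The ratios $s$ of two independent solutions are the functions with Schwarzian derivative $\{s,x\}=Q_\theta$. For $x\in K\setminus\bC$, let $Y(\theta,x)$ be a Wronskian matrix of $E_\theta$ of determinant $1$, evaluated at $x$, and let $L(\theta,x)$ be the field generated over $K$ by its entries. All functions are taken as germs at a general point.

We call $\theta$ \emph{dense} if the monodromy group of $E_\theta$ is Zariski dense in $\SL_2(\bC)$. In the other cases the solutions are algebraic or are expressed by an incomplete beta integral. We write $\theta\sim\theta'$ if $\theta'$ is obtained from $\theta$ by changing signs of entries and adding an integer vector of even sum. These moves account for contiguity and for Euler's transformation.

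A nonconstant rational function $\varphi$ is a \emph{covering} of $\theta$ if $(Q_\theta\circ\varphi)\varphi'^2+\{\varphi,x\}=Q_{\theta'}$ for a triple $\theta'$, which we then denote by $\varphi^*\theta$. The \emph{classical} coverings are the six M\"obius maps permuting $0,1,\infty$ and the maps of degree $2,3,4,6$ of Gauss, Kummer and Goursat \cite{Go}, recalled in \S2.3. Finally, let $\fH$ be the upper half-plane. A Fuchsian triangle group of type $(p,q,r)$ has \emph{signature} $(1/p,1/q,1/r)$, with $1/\infty=0$. Its \emph{Hauptmodul} is the generator of its field of automorphic functions that takes the values $0,1,\infty$ at the three vertices.

\medskip
Wolfart asked for all algebraic relations over $K$ between Gauss functions whose parameters have a given denominator, and proposed to admit rational changes of variable (see \cite[\S1]{Sh} for the history). Shemyakov \cite{Sh} has recently solved the problem without changes of variable. He also showed that, with arbitrary algebraic arguments, the ideal of relations is generated in degree at most two. What remains, as he points out, is to decide which changes of variable give isomorphic differential modules.

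Several cases of this question are known. Vid\=unas \cite{V1,V2} classified the one-sided transformations, in which one Gauss equation is a rational pullback of another. When the equations uniformize Fuchsian triangle groups, the relations come from commensurability, and Margulis' theorem on commensurators applies; see Mochizuki \cite{Mo} and Casale, Freitag and Nagloo \cite{CFN}. Generic complex parameters are studied in \cite{BCFN}. For general rational parameters, however, no Galois conjugate of the monodromy group need be discrete (Example 4.4), and a priori neither argument is a rational function of the other. We prove the following result.

\begin{stat}{Theorem 1.1}
Let $\theta_1,\theta_2$ be dense triples and let $x_1,x_2\in K\setminus\bC$. The fields $L(\theta_1,x_1)$ and $L(\theta_2,x_2)$ are algebraically dependent over $K$ if and only if one of the following conditions holds.
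\begin{itemize}
\item[(A)] There are a triple $\theta_0$ and classical coverings $\varphi_1,\varphi_2$ of $\theta_0$ such that $\theta_i\sim\varphi_i^*\theta_0$ and $\varphi_1(x_1)=\varphi_2(x_2)$.
\item[(B)] There are commensurable arithmetic triangle groups $\Delta_1,\Delta_2\subset\PSL_2(\bR)$, with signatures $\delta_i$ and Hauptmoduln $J_i$, coverings $\varphi_i$ of $\delta_i$ from the list in \S2.3, and an odd integer $k$ prime to the denominators of $\delta_1,\delta_2$, such that $\theta_i\sim k\,\varphi_i^*\delta_i$ and the pair $(\varphi_1(x_1),\varphi_2(x_2))$ satisfies the irreducible polynomial equation relating $J_1$ and $J_2$.
\end{itemize}
In both cases $Y(\theta_2,x_2)=A\,Y(\theta_1,x_1)\,M$ with $A\in\SL_2(K)$ and $M\in\SL_2(\bC)$.
\end{stat}

The modular equations in (B) have unbounded degree (Example 4.3). They are needed only for the \emph{arithmetic} triples of \S3.2, which are recognized by a finite computation with fractions. For rational changes of variable, the case proposed by Wolfart, we obtain bounds that do not depend on the parameters.

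\begin{stat}{Theorem 1.2}
Up to $\sim$, there are only finitely many arithmetic triples. Let $(\theta_1,x_1)$ and $(\theta_2,x_2)$ satisfy the equivalent conditions of Theorem 1.1.
\begin{itemize}
\item[(1)] If one of $\theta_1,\theta_2$ is not arithmetic, then neither is, condition {\rm(A)} holds, and $[\bC(x_1,x_2):\bC(x_i)]\le6$ for $i=1,2$.
\item[(2)] If both are arithmetic and $\bC(x_1,x_2)=\bC(z)$, then $\deg x_i\le 21504$. There are only finitely many such quadruples $(\theta_1,x_1,\theta_2,x_2)$, up to $\sim$ and M\"obius transformations of $z$.
\end{itemize}
\end{stat}

The bound $6$ is attained (Example 4.2). The bound in (2) is crude, and we do not enumerate the finite list.

\medskip
The proof replaces the given equation by the Galois conjugates of its monodromy that come from hyperbolic triangles. This device is used by Cohen and Wolfart \cite{CW} to construct modular embeddings. A degree count shows that the Schwarz function of each such triangle is preserved by every transformation. If there are two different triangles, their Schwarz functions yield an invariant rational function of degree at most $6$. If there is only one, the monodromy group is arithmetic. The degree count is a version with cone points of the classical theorem that a projective structure on a given compact surface of genus at least two is determined by its monodromy (cf.\ \cite{Gu}). Invariant differentials of a correspondence are studied systematically in \cite{Kr}.

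\medskip
Here is the plan. Section 2 translates the problem into a question on monodromy and recalls the list of coverings. Section 3 introduces hyperbolic and arithmetic triples. In Section 4 we check that conditions (A) and (B) are sufficient and give examples. Section 5 contains the rigidity statement and the construction of the invariant function. These are used in Section 6 to show that the conditions are necessary. In Section 7 we finish the proof of Theorem 1.2, treat the reducible equations by the classical theory of abelian integrals, and describe all relations in an arbitrary finite family (Theorem 7.3.1).

\section{Notation and preliminary results}

\head{2.1 Monodromy of a triple}

Put $U=\bP^1\setminus\{0,1,\infty\}$. The monodromy of $E_\theta$ takes values in $\SL_2(\bC)$, and the loops around $0,1,\infty$ have traces
\begin{equation}\label{traces}
t_0=-2\cos\pi\alpha,\qquad t_1=-2\cos\pi\beta,\qquad t_\infty=-2\cos\pi\gamma .
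\end{equation}
We use the following classical facts. Every trace in the monodromy group is a polynomial in $t_0,t_1,t_\infty$ with integer coefficients. The representation is reducible if and only if $t_0^2+t_1^2+t_\infty^2-t_0t_1t_\infty=4$, that is, if and only if one of the numbers $\alpha\pm\beta\pm\gamma$ is an odd integer. An irreducible representation of $\pi_1(U)$ in $\SL_2(\bC)$ is determined up to conjugacy by these three traces.

Let $\rho_\theta:\pi_1(U)\to\PSL_2(\bC)$ be the projective monodromy. The symbol $\cong$ denotes conjugacy. A field automorphism $\sigma$ of $\bC$ acts on representations entry by entry, and it preserves Zariski density.

\begin{stat}{Lemma 2.1.1}
Let $\theta$ be dense.
\begin{itemize}
\item[(1)] We have $\rho_{\theta'}\cong\rho_\theta$ if and only if $\theta'\sim\theta$.
\item[(2)] If $N\theta\in\bZ^3$ and $\sigma(e^{i\pi/N})=e^{i\pi k/N}$, then $\sigma\rho_\theta\cong\rho_{k\theta}$.
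\end{itemize}
\end{stat}

\begin{proof}
Two lifts of a projective representation to $\SL_2(\bC)$ differ by a character with values $\pm1$. Such characters change the signs of an even number of the traces \eqref{traces}. This gives (1). For (2), apply $\sigma$ to \eqref{traces}.
\end{proof}

\head{2.2 Linked pairs}

Let $x_1,x_2\in K\setminus\bC$. We say that $(\theta_1,x_1)$ and $(\theta_2,x_2)$ are \emph{linked} if there are a compact Riemann surface $X$ with $x_1,x_2\in\bC(X)\subset K$, and a finite set $S\subset X$, such that
\[
x_1^*\rho_{\theta_1}\cong x_2^*\rho_{\theta_2}\quad\text{on }\pi_1(X\setminus S).
\]
The next statement goes back to Kolchin \cite{Ko}; compare \cite[Lemmas 2.2 and 3.2]{Sh}.

\begin{stat}{Proposition 2.2.1}
Let $\theta_1,\theta_2$ be dense and put $Y_i=Y(\theta_i,x_i)$. The following are equivalent.
\begin{itemize}
\item[(1)] $L(\theta_1,x_1)$ and $L(\theta_2,x_2)$ are algebraically dependent over $K$.
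\item[(2)] $Y_2=AY_1M$ with $A\in\SL_2(K)$ and $M\in\SL_2(\bC)$.
\item[(3)] The two pairs are linked.
\end{itemize}
\end{stat}

\begin{proof}
Each field has differential Galois group $\SL_2$ over $K$, by Schlesinger's density theorem and the connectedness of $\SL_2$. The group $G$ of the compositum is a connected subgroup of $\SL_2\times\SL_2$ that maps onto both factors. Under (1) we have $\dim G<6$. The Lie algebra of $G$ is then the graph of an automorphism of $\mathfrak{sl}_2$, which is inner. Hence $G=\{(g,M^{-1}gM)\}$ for some $M$, and $Y_2M^{-1}Y_1^{-1}$ is fixed by $G$. This gives (2).

Clearly (2) implies (1). It also implies (3), on a surface on which the entries of $A$ are meromorphic.

Under (3), choose $M$ so that $Y_2$ and $Y_1M$ have the same projective monodromy. Analytic continuation multiplies $A=Y_2M^{-1}Y_1^{-1}$ by $\pm1$, and $A$ has moderate growth at $S$. Its entries are therefore algebraic.
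\end{proof}

\head{2.3 The list of coverings}

Put $|\theta|=\alpha+\beta+\gamma$. We call $\theta$ \emph{hyperbolic} if its entries are nonnegative and $|\theta|<1$. The table below is understood up to permutations of $0,1,\infty$ in the source and in the target. In the left half, $\varphi$ does not depend on the free parameters $\alpha,\beta$, and it is a covering for all their values.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc|ccc}
\multicolumn{3}{c|}{classical}&\multicolumn{3}{c}{sporadic}\\
$\theta$&$\varphi^*\theta$&$\deg\varphi$&$\theta$&$\varphi^*\theta$&$\deg\varphi$\\ \hline
any&$\theta$&1&$(\frac12,\frac14,\frac15)$&$(\frac14,\frac14,\frac15)$&6\\
$(\frac12,\alpha,\beta)$&$(\alpha,\alpha,2\beta)$&2&$(\frac12,\frac13,\frac17)$&$(\frac13,\frac13,\frac17)$&8\\
$(\frac12,\frac13,\alpha)$&$(\frac12,\alpha,2\alpha)$&3&$(\frac12,\frac13,\frac17)$&$(\frac12,\frac17,\frac17)$&9\\
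$(\frac13,\frac13,\alpha)$&$(\alpha,\alpha,\alpha)$&3&$(\frac12,\frac13,\frac17)$&$(\frac13,\frac17,\frac27)$&10\\
$(\frac12,\frac13,\alpha)$&$(\frac13,\alpha,3\alpha)$&4&$(\frac12,\frac13,\frac18)$&$(\frac13,\frac18,\frac18)$&10\\
$(\frac12,\frac14,\alpha)$&$(\alpha,\alpha,2\alpha)$&4&$(\frac12,\frac13,\frac18)$&$(\frac14,\frac18,\frac18)$&12\\
$(\frac12,\frac13,\alpha)$&$(\alpha,\alpha,4\alpha)$&6&$(\frac12,\frac13,\frac19)$&$(\frac19,\frac19,\frac19)$&12\\
$(\frac12,\frac13,\alpha)$&$(2\alpha,2\alpha,2\alpha)$&6&$(\frac12,\frac13,\frac17)$&$(\frac17,\frac17,\frac27)$&18\\
&&&$(\frac12,\frac13,\frac17)$&$(\frac17,\frac17,\frac17)$&24
\end{tabular}
\end{center}

\begin{stat}{Theorem 2.3.1 {\rm(Vid\=unas \cite{V1,V2})}}
If $\varphi$ is a covering of $\theta$, and both $\theta$ and $\varphi^*\theta$ are hyperbolic, then $\varphi$ is one of the classical or sporadic coverings of the table.
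\end{stat}

Explicit formulas for all these maps are given in the same papers.

\section{Hyperbolic and arithmetic triples}

\head{3.1 Schwarz functions}

Call $\theta$ \emph{spherical} if $|\theta|>1$ and the numbers $\alpha+\beta-\gamma$, $\alpha-\beta+\gamma$, $-\alpha+\beta+\gamma$ are all less than $1$. These are the conditions for $\pi\alpha,\pi\beta,\pi\gamma$ to be the angles of a spherical triangle. By Schwarz's theorem \cite{Sc}, the monodromy is then conjugate to a group of rotations of the sphere.

If $\eta$ is hyperbolic, the same theorem gives a ratio $s_\eta$ of solutions of $E_\eta$ that maps the upper half-plane conformally onto a geodesic triangle in $\fH$ with angles $\pi\eta$. All its branches take values in $\fH$. Its monodromy group $\Gamma_\eta\subset\PSL_2(\bR)$ is generated by the products of pairs of reflections in the sides. This group is non-elementary, so $\eta$ is dense and $\Gamma_\eta$ is unbounded.

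Let $m_\eta(P)$ be the corresponding entry of $\eta$ for $P=0,1,\infty$, and put $m_\eta(P)=1$ for $P\in U$. Near any $P$, in a suitable local coordinate $t$, the function $s_\eta$ is a M\"obius transform of $t^{m_\eta(P)}$, or of $\log t$ if $m_\eta(P)=0$.

\begin{stat}{Lemma 3.1.1}
A dense triple is equivalent to a spherical triple if its monodromy group is bounded, and to a hyperbolic triple otherwise.
\end{stat}

\begin{proof}
Every triple is equivalent to one in $[0,1]^3$. The planes $\alpha\pm\beta\pm\gamma\in1+2\bZ$ contain no dense triple. They cut this cube into the spherical tetrahedron and four corners, one of which consists of the hyperbolic triples. Replacing two entries by their complements to $1$ is an equivalence, and these operations permute the corners transitively.
\end{proof}

\head{3.2 Conjugate triples}

Let $\theta$ be dense, with $N\theta\in\bZ^3$. Denote by $H(\theta)$ the set of hyperbolic triples that are equivalent to $k\theta$ for some $k$ prime to $2N$. By Lemma 2.1.1, these are the hyperbolic $\eta$ such that $\rho_\eta\cong\sigma\rho_\theta$ for some $\sigma$. We call $\theta$ \emph{arithmetic} if $H(\theta)$ has exactly one element.

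\begin{stat}{Lemma 3.2.1}
The set $H(\theta)$ is not empty. If $H(\theta)=\{\eta\}$, then $\Gamma_\eta$ is discrete. In that case it has a subgroup of finite index whose traces are algebraic integers, and these traces lie in $[-2,2]$ under every non-identity embedding of the number field they generate.
\end{stat}

\begin{proof}
Let $\Gamma'\subset\SL_2(\bC)$ be generated by the squares in the monodromy group of $E_\theta$. It has finite index, so it is Zariski dense and contains a basis $g_1,\dots,g_4$ of the matrix algebra. Thus $g\mapsto(\tr gg_i)_i$ is a linear isomorphism of that algebra onto $\bC^4$. By \S2.1, the traces of $\Gamma'$ are algebraic integers and generate a number field $F$.

If $H(\theta)$ were empty, all conjugates of these traces would lie in $[-2,2]$, by Lemma 3.1.1. There would then be finitely many traces, and $\Gamma'$ would be finite, which is false.

Suppose now that $H(\theta)=\{\eta\}$. We may take $\theta=\eta$. Let $\sigma$ be nontrivial on $F$. A character with values $\pm1$ is trivial on squares, so $\sigma\rho_\eta\not\cong\rho_\eta$. Hence $\sigma\rho_\eta$ comes from a spherical triple, and $\sigma(\tr\Gamma')\subset[-2,2]$. It follows that every bounded set contains only finitely many traces of $\Gamma'$. So $\Gamma'$ is discrete, and so is $\Gamma_\eta$.
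\end{proof}

\head{3.3 Descent}

\begin{stat}{Lemma 3.3.1}
Let $\eta$ be hyperbolic, let $u=\varphi(x)$ be a nonconstant rational function, and suppose that $\{s_\eta,u\}\in\bC(u)$. Then, after a M\"obius transformation of $u$, we have $\{s_\eta,u\}=Q_{\eta_0}(u)$ for a hyperbolic triple $\eta_0$. In particular $\eta=\varphi^*\eta_0$.
\end{stat}

\begin{proof}
Let $P$ have image $R=\varphi(P)$ and ramification index $e$. Choose local coordinates with $v=t^e$. The chain rule gives
\[
\{s_\eta,t\}=e^2t^{2e-2}\{s_\eta,v\}+\frac{1-e^2}{2t^2}.
\]
Hence $\{s_\eta,v\}=(1-m_0^2)/(2v^2)+O(1/v)$ with $m_0=m_\eta(P)/e\in[0,1]$. By hypothesis $m_0$ depends only on $R$. Let $T$ be the finite set of points $R$ with $m_0(R)<1$. Outside $T$, the map $\varphi$ is unramified and $\{s_\eta,v\}$ is holomorphic. Above $T$, every point other than $0,1,\infty$ has $e\ge2$. With $d=\deg\varphi$, the Riemann--Hurwitz formula gives
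\[
(\#T-2)d+2=\#\varphi^{-1}(T)\le\frac{d\,\#T+3}{2}.
\]
Therefore $\#T\le3$. We cannot have $\#T\le2$, since the monodromy would be cyclic.

Move $T$ to $\{0,1,\infty\}$ and let $\eta_0$ be the triple of values of $m_0$ there. A Schwarzian with at most double poles at three points and no other pole is determined by its three leading coefficients. So $\{s_\eta,u\}=Q_{\eta_0}(u)$. Finally, Riemann--Hurwitz gives $d(1-|\eta_0|)=1-|\eta|>0$.
\end{proof}

\begin{stat}{Proposition 3.3.2}
Let $\eta$ be hyperbolic and let $\Delta$ be a Fuchsian group containing $\Gamma_\eta$. Then $\Delta$ is a triangle group. If $\delta$ is its signature and $J$ its Hauptmodul, then $\varphi=J\circ s_\eta$ is a covering of $\delta$ and $\eta=\varphi^*\delta$. If $\eta$ is arithmetic, so is $\Delta$.
\end{stat}

\begin{proof}
Let $Z$ be the Riemann surface obtained by adding the cusps to $\Delta\backslash\fH$. The function $s_\eta$ induces a nonconstant holomorphic map $\varphi:U\to Z$. At a vertex with positive exponent, $s_\eta$ tends to a point of $\fH$. At a vertex with exponent $0$, move the parabolic fixed point to $\infty$. Then $s_\eta=c\log t+c'$ with $c$ purely imaginary, and $\operatorname{Im}s_\eta\to+\infty$. So $\varphi$ extends to $\bP^1$. Hence $Z$ is compact of genus $0$, and $\Delta$ has finite coarea.

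Let $u$ be a coordinate on $Z$, and $\tau$ the coordinate on $\fH$. The Schwarzian $\{\tau,u\}$ is a rational function of $u$, so Lemma 3.3.1 applies. It shows that $\Delta$ has exactly three orbits of elliptic points and cusps, and that $\eta=\varphi^*\delta$.

The same argument with $\Delta=\Gamma_\eta$ shows that $\Gamma_\eta$ has finite coarea, and hence finite index in $\Delta$. By Takeuchi's criterion \cite{T1}, a Fuchsian group of finite coarea whose traces have the properties stated in Lemma 3.2.1 is arithmetic. This proves the last assertion.
\end{proof}

\begin{stat}{Corollary 3.3.3}
Up to $\sim$, there are only finitely many arithmetic triples.
\end{stat}

\begin{proof}
By Lemma 3.2.1 and Proposition 3.3.2, each is equivalent to some $k\,\varphi^*\delta$, where $\delta$ is the signature of an arithmetic triangle group and $\varphi$ is in the table. There are finitely many such $\delta$, by \cite{T2}.
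\end{proof}

\section{Sufficient conditions}

\begin{stat}{Proposition 4.1}
If {\rm(A)} or {\rm(B)} holds, then $(\theta_1,x_1)$ and $(\theta_2,x_2)$ are linked.
\end{stat}

\begin{proof}
If $\varphi$ is a covering of $\theta$, composition with $\varphi$ takes a ratio of solutions of $E_\theta$ to a ratio of solutions of $E_{\varphi^*\theta}$. So $(\varphi^*\theta,x)$ is linked to $(\theta,\varphi(x))$. Together with Lemma 2.1.1(1), this settles (A).

In case (B), let $Z$ be the compactification of $(\Delta_1\cap\Delta_2)\backslash\fH$. A general point of $\fH$ has trivial stabilizer in the countable group generated by $\Delta_1$ and $\Delta_2$. Hence $(J_1,J_2)$ is generically injective on $Z$, and
\begin{equation}\label{field}
\bC(Z)=\bC(J_1,J_2).
\end{equation}
So there is a map from a surface $X$ to $Z$ that pulls $J_i$ back to $\varphi_i(x_i)$. On $Z$, both $J_i^*\rho_{\delta_i}$ are the monodromy of the multivalued function $\tau$. The pairs $(\varphi_i^*\delta_i,x_i)$ are therefore linked. Now apply an automorphism $\sigma$ that corresponds to $k$, and use Lemma 2.1.1.
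\end{proof}

\noindent{\bf Example 4.2.} Take $\theta_0=(\frac12,\frac13,\alpha)$, $\theta_1=(2\alpha,2\alpha,2\alpha)$ and $\theta_2=(\frac13,\alpha,3\alpha)$. Setting $\alpha=0$ identifies the two coverings with $X(2)\to X(1)$ and $X_0(3)\to X(1)$. The group $\Gamma(2)\cap\Gamma_0(3)$ has index $24$ and is conjugate to $\Gamma_0(12)$, which has genus $0$. For every $\alpha$ we thus obtain a transformation in which $x_1,x_2$ generate $\bC(z)$ and have degrees $4$ and $6$.

\medskip
\noindent{\bf Example 4.3.} For $\theta_1=\theta_2=(0,0,0)$, condition (B) includes the modular equations between $\lambda(\tau)$ and $\lambda(n\tau)$ for all $n$. The integer $k$ brings in equations that have no uniformizing role. For instance, $5(\frac12,\frac13,\frac17)\sim(\frac12,\frac13,\frac27)$ is spherical. So this triple, whose monodromy is dense in a compact group, admits all the Hecke correspondences of the $(2,3,7)$ triangle group.

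\medskip
\noindent{\bf Example 4.4.} Let $\theta=(\frac1{11},\frac2{11},\frac4{11})$. The entries of any triple in $H(\theta)$ are distinct and have denominator $11$. No triple $\varphi^*\delta$ of the table, with $\delta$ a signature, has this form. By Proposition 3.3.2, no hyperbolic conjugate of $\rho_\theta$ is discrete. The spherical conjugates are infinite and bounded, so they are not discrete either.

\section{Rigidity of Schwarz functions}

\head{5.1 A degree count}

Let $X$ be a compact Riemann surface of genus $g$. A \emph{conical function} on $X$ is a multivalued meromorphic function $s$ on the complement of a finite set $S$, with two properties. Its branches are M\"obius transforms of one another. Near each $P\in X$, in a suitable local coordinate $t$, they are M\"obius transforms of $t^{m(P)}$ with $m(P)>0$, or of $\log t$, in which case we put $m(P)=0$. We require $m(P)=1$ outside $S$, and we define
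\[
a(s)=2g-2+\sum_{P\in X}\bigl(1-m(P)\bigr).
\]
If $\eta$ is hyperbolic and $x:X\to\bP^1$ is nonconstant, with ramification indices $e_P$, then $s_\eta\circ x$ is conical and $m(P)=e_P\,m_\eta(x(P))$. By Riemann--Hurwitz,
\begin{equation}\label{area}
a(s_\eta\circ x)=(1-|\eta|)\deg x>0 .
\end{equation}

\begin{stat}{Proposition 5.1.1}
Let $s_1,s_2$ be conical functions on $X$ with the same monodromy homomorphism. If $a(s_1)+a(s_2)>0$, then $s_1=s_2$.
\end{stat}

\begin{proof}
The expression
\[
\xi=\frac{(s_1-s_2)^2}{ds_1\,ds_2}
\]
does not change when the same M\"obius transformation is applied to $s_1$ and $s_2$. So it is a single-valued section of the square of the tangent bundle, outside a finite set.

Fix $P\in X$ with a local coordinate $t$, and work in a slit disc around $P$. There $s_i$ is the ratio of the entries of the column
\[
v_i=g_i\begin{pmatrix}t_i^{m_i}\\1\end{pmatrix}\quad\text{or}\quad v_i=g_i\begin{pmatrix}\log t_i\\1\end{pmatrix},
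\]
where $g_i\in\SL_2(\bC)$, $m_i=m_i(P)$, and $t_i$ is a local coordinate. We have
\[
\xi=\frac{\det(v_1,v_2)^2}{\det(dv_1,v_1)\,\det(dv_2,v_2)}.
\]
The columns are $O(|\log|t||)$, and $\det(dv_i,v_i)$ is a nonzero constant times $t_i^{m_i-1}dt_i$. Thus $\xi=h(t)(dt)^{-2}$, where $h$ is holomorphic in the punctured disc and
\[
h(t)=O\bigl(|t|^{2-m_1-m_2}\,|\log|t||^4\bigr).
\]
Hence $\xi$ is meromorphic at $P$, of order at least $2-m_1-m_2$. If $\xi\ne0$, summing over $P$ gives
\[
4-4g\ge\sum_P\bigl(2-m_1(P)-m_2(P)\bigr)=a(s_1)+a(s_2)+4-4g,
\]
contrary to the hypothesis.
\end{proof}

\head{5.2 The invariant of two triangles}

Let $\eta\ne\eta'$ be hyperbolic triples. The difference of two Schwarzians transforms as a quadratic differential. Here it is
\[
\omega_{\eta,\eta'}=(Q_\eta-Q_{\eta'})\,dx^2=\frac{q(x)}{x^2(1-x)^2}\,dx^2,
\]
where $q$ is a nonzero polynomial of degree at most $2$. Let $w$ be a local function with $dw^2=\omega_{\eta,\eta'}$. It is determined up to $w\mapsto\pm w+c$, so the function
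\[
j_{\eta,\eta'}=\{s_\eta,w\}
\]
does not depend on any choice.

\begin{stat}{Proposition 5.2.1}
The function $j_{\eta,\eta'}$ is a nonconstant rational function of $x$, of degree at most $6$.
\end{stat}

\begin{proof}
Put $f=Q_\eta-Q_{\eta'}$. The chain rule gives
\[
j_{\eta,\eta'}=\frac{Q_\eta-\{w,x\}}{f},\qquad \{w,x\}=\frac{f''}{2f}-\frac58\Bigl(\frac{f'}{f}\Bigr)^2,
\]
so $j_{\eta,\eta'}$ is rational. Let $n_P$ be the order of vanishing of $q$ at $P$, with $n_\infty=2-\deg q$. Then $\sum n_P=2$. The quadratic differential $(Q_\eta-\{w,x\})dx^2$ has at most double poles, and it is holomorphic at the points of $U$ where $n_P=0$. The pole of $j_{\eta,\eta'}$ therefore has order at most $n_P$ at $P=0,1,\infty$, and at most $n_P+2\le3n_P$ at a zero of $q$ in $U$. There is no other pole, so the degree is at most $6$.

Suppose that $j_{\eta,\eta'}$ is constant. Then $s_\eta$ is a M\"obius transform of $w$ or of $e^{\kappa w}$, for a constant $\kappa\neq0$. Analytic continuation replaces $w$ by $\pm w+c$. So $\Gamma_\eta$ fixes a point of $\bP^1$ or preserves a pair of points. This contradicts density.
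\end{proof}

\section{Necessary conditions}

Throughout this section, $(\theta_1,x_1)$ and $(\theta_2,x_2)$ are linked on a surface $X$, and $\theta_1,\theta_2$ are dense. By Proposition 2.2.1, it remains to prove that (A) or (B) holds. We first transfer the link to the Schwarz functions.

\begin{stat}{Proposition 6.1}
Suppose that $\sigma\rho_{\theta_1}\cong\rho_{\eta_1}$ with $\eta_1$ hyperbolic. Then $\sigma\rho_{\theta_2}\cong\rho_{\eta_2}$ with $\eta_2$ hyperbolic, and there is $g\in\PSL_2(\bC)$ such that
\[
s_{\eta_1}\circ x_1=g\circ s_{\eta_2}\circ x_2 .
\]
\end{stat}

\begin{proof}
Applying $\sigma$ gives $x_1^*\sigma\rho_{\theta_1}\cong x_2^*\sigma\rho_{\theta_2}$. The image of each side has finite index in the image of the corresponding $\sigma\rho_{\theta_i}$. So $\sigma\rho_{\theta_2}$ is unbounded, and Lemmas 2.1.1 and 3.1.1 provide $\eta_2$. For a suitable $g$, the two conical functions in the statement have the same monodromy. They are equal by \eqref{area} and Proposition 5.1.1.
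\end{proof}

The two cases of Theorem 1.1 now come from the following two lemmas.

\begin{stat}{Lemma 6.2}
If $\theta_1$ is not arithmetic, then neither is $\theta_2$, and {\rm(A)} holds.
\end{stat}

\begin{proof}
By Lemma 3.2.1, $H(\theta_1)$ contains two distinct triples $\eta_1,\eta_1'$. Let $\sigma,\sigma'$ be corresponding automorphisms, and let $\eta_2,\eta_2'$ be given by Proposition 6.1. Take the Schwarzians of the two identities of that proposition, in a local coordinate on $X$, and subtract. This gives
\[
x_1^*\omega_{\eta_1,\eta_1'}=x_2^*\bigl((Q_{\eta_2}-Q_{\eta_2'})dx^2\bigr).
\]
The left side is nonzero. So $\eta_2\ne\eta_2'$, and $\theta_2$ is not arithmetic.

Put $s=s_{\eta_1}\circ x_1$, and let $dw^2$ be the differential above. Then
\[
j_{\eta_1,\eta_1'}(x_1)=\{s,w\}=j_{\eta_2,\eta_2'}(x_2).
\]
By Proposition 5.2.1 and L\"uroth's theorem,
\[
\bC(x_1)\cap\bC(x_2)=\bC(u),\qquad u=\varphi_1(x_1)=\varphi_2(x_2),\qquad 1\le\deg\varphi_i\le6 .
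\]
For $i=1$ and $i=2$ we have
\[
\{s,u\}=\frac{Q_{\eta_i}(x_i)-\{u,x_i\}}{\varphi_i'(x_i)^2}\in\bC(x_i).
\]
Thus $\{s,u\}\in\bC(u)$. By Lemma 3.3.1 we may assume that $\{s,u\}=Q_{\eta_0}(u)$ with $\eta_0$ hyperbolic. Then $\eta_i=\varphi_i^*\eta_0$ for both $i$.

The maps $\varphi_i$ are in the table, by Theorem 2.3.1. The only sporadic covering of degree at most $6$ has base $(\frac12,\frac14,\frac15)$. The only other class conjugate to this triple is that of $(\frac12,\frac14,\frac25)$, which is spherical, so $(\frac12,\frac14,\frac15)$ is arithmetic. But $(\eta_0,u)$ is linked to $(\eta_1,x_1)$, so $\eta_0$ is not arithmetic, by the first paragraph. Hence both $\varphi_i$ are classical.

It remains to undo $\sigma$. Choose $k$, prime to $6$ and to the denominators of $\eta_0$, with $\sigma^{-1}\rho_{\eta_0}\cong\rho_{k\eta_0}$. Then $\rho_{\theta_i}\cong\varphi_i^*\rho_{k\eta_0}$. Call an entry of $\eta_0$ \emph{fixed} if it is one of the numbers $\frac12,\frac13,\frac14$ prescribed by the row of $\varphi_1$ or the row of $\varphi_2$.

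At least one entry is not fixed. Indeed, if $\frac12$ is an entry, the other two have sum less than $\frac12$ and cannot both be fixed. If $\frac12$ is not an entry, every fixed entry equals $\frac13$, and $(\frac13,\frac13,\frac13)$ is not hyperbolic.

For $n=2,3,4$ we have $k/n\equiv\pm1/n\pmod{\bZ}$. So $k\eta_0$ is equivalent to a triple $\theta_0$ with the same fixed entries as $\eta_0$, the parity being corrected in an entry that is not fixed. Both $\varphi_i$ are then classical coverings of $\theta_0$, and $\theta_i\sim\varphi_i^*\theta_0$ by Lemma 2.1.1(1).
\end{proof}

\begin{stat}{Lemma 6.3}
If $\theta_1$ and $\theta_2$ are arithmetic, then {\rm(B)} holds, and the $\Delta_i$ can be chosen to be maximal Fuchsian groups.
\end{stat}

\begin{proof}
Take $\sigma,\eta_1,\eta_2,g$ as in Proposition 6.1. The groups $\Gamma_{\eta_i}$ are Fuchsian of finite coarea, by Lemma 3.2.1 and Proposition 3.3.2. The monodromy group of $s=s_{\eta_1}\circ x_1$ has finite index in both $\Gamma_{\eta_1}$ and $g\Gamma_{\eta_2}g^{-1}$. Comparing limit sets, we see that $g$ preserves $\bP^1(\bR)$. It also sends some point of $\fH$ into $\fH$, so $g\in\PSL_2(\bR)$. After moving the second triangle, we may suppose that $g=1$.

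Let $\Delta_i$ be a maximal Fuchsian group containing $\Gamma_{\eta_i}$. It exists because every Fuchsian group has coarea at least $\pi/21$. The groups $\Delta_1,\Delta_2$ are commensurable. By Proposition 3.3.2 they are arithmetic triangle groups, and $\eta_i=\varphi_i^*\delta_i$ with $\varphi_i=J_i\circ s_{\eta_i}$. These maps are in the table, by Theorem 2.3.1. Moreover $\varphi_i(x_i)=J_i(s)$, so the polynomial relation between $J_1$ and $J_2$ is satisfied. Finally, take $k$ corresponding to $\sigma^{-1}$. Then $\theta_i\sim k\eta_i$ by Lemma 2.1.1.
\end{proof}

Since the two pairs play symmetric roles, Theorem 1.1 follows from Propositions 2.2.1 and 4.1 and Lemmas 6.2 and 6.3. \qed

\section{Rational changes of variable and general relations}

\head{7.1 Proof of Theorem 1.2}

The first assertion is Corollary 3.3.3. Part (1) follows from Lemma 6.2, since the equation $\varphi_1(x_1)=\varphi_2(x_2)$ has degree at most $6$ in each variable.

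For (2) we use two results from \cite{LMR}. First, a maximal arithmetic Fuchsian group is a congruence group. Second, a congruence arithmetic Fuchsian group of genus $0$ has coarea at most $128\pi/3$. The second rests on Zograf's inequality \cite{Zo} and the spectral bound $\lambda_1\ge3/16$.

Take $\Delta_i,\varphi_i$ as in Lemma 6.3, and put $u_i=\varphi_i(x_i)$. The group $\Lambda=\Delta_1\cap\Delta_2$ is a congruence group, being the intersection of two commensurable ones. By \eqref{field}, its function field is isomorphic to $\bC(u_1,u_2)\subset\bC(z)$, so it has genus $0$. Therefore
\[
[\bC(u_1,u_2):\bC(u_i)]=[\Delta_i:\Lambda]\le\frac{128\pi/3}{\pi/21}=896 .
\]
Since $\deg\varphi_2\le24$, we get $\deg x_1=[\bC(x_1,x_2):\bC(x_1)]\le24\cdot896=21504$. The same bound holds for $x_2$.

Up to conjugacy there are finitely many choices of $\Delta_1$. For each, there are finitely many subgroups $\Lambda$ of index at most $896$. The group $\Delta_2$ normalizes a subgroup of $\Lambda$ of index at most $896!$. There are finitely many such subgroups, and each has finite index in its normalizer in $\PSL_2(\bR)$. So there are finitely many choices of $\Delta_2$. The maps $\varphi_i$ also range over a finite set. Hence $(x_1,x_2)$ parametrizes birationally one of finitely many plane curves, and such a parametrization is unique up to a M\"obius transformation of $z$. \qed

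\head{7.2 Reducible equations}

The arguments of this subsection are classical, and we include them to complete the picture. For $\mu,\nu\in\bQ$ put
\[
b_{\mu,\nu}(x)=x^{\mu-1}(1-x)^{\nu-1}\,dx .
\]

\begin{stat}{Lemma 7.2.1}
If $\theta$ is not dense, then either $L(\theta,x)=K$, or there are $\mu,\nu$ such that $L(\theta,x)=K(I)$ with $dI=b_{\mu,\nu}(x)$. In the second case the entries of $Y(\theta,x)$ lie in $K+KI$.
\end{stat}

\begin{proof}
An irreducible monodromy group that is not dense is finite or preserves a pair of lines. In the latter case, two of the three local monodromies exchange the lines, and the third is diagonal of finite order. So the group is again finite, and $L(\theta,x)=K$.

If the monodromy is reducible, there is a solution $y=x^{e_0}(1-x)^{e_1}p(x)$, with $e_0,e_1\in\bQ$ and $p$ a polynomial that does not vanish at $0$ or $1$. A second solution is $y\int y^{-2}dx$. The form $y^{-2}dx$ has no residue at the roots of $p$. Modulo an exact form, it thus lies in $x^{-2e_0}(1-x)^{-2e_1}\mathcal O(U)\,dx$.

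If $2e_0$ and $2e_1$ are not both integers, this space has dimension one modulo exact forms, and it is spanned by forms $b_{\mu,\nu}$. Otherwise $y^{-2}dx$ is rational, and its orders at $0,1,\infty$ have sum $2\deg p-2>-3$. It is then holomorphic at one of these points. Modulo an exact form, it is a multiple of $b_{0,1}$, $b_{1,0}$ or $b_{0,0}$.
\end{proof}

We must therefore find the linear relations between the classes of the forms $b_{\mu,\nu}(x)$ in $\mathcal H=\Omega^1_{K/\bC}/dK$. By a trace argument, $\mathcal H$ contains the corresponding space for each $\bC(X)\subset K$. In particular it contains $H^1(X,\bC)$, the space of classes of the second kind.

A \emph{marked abelian variety} is a pair $(B,\iota)$, where $B$ is a simple abelian variety with complex multiplication by $D=\operatorname{End}(B)\otimes\bQ$, and $\iota:D\to\bC$ is an embedding. Let $\omega_\iota$ span the $\iota$-eigenline of $H^1(B,\bC)$, and put
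\[
V(B,\iota)=\bC\otimes_{D,\iota}\bigl(\bQ\otimes B(K)/B(\bC)\bigr),\qquad
V(\bG_m)=\bC\otimes(K^\times/\bC^\times).
\]
These spaces map to $\mathcal H$ by $c\otimes P\mapsto c\,P^*\omega_\iota$ and $c\otimes f\mapsto c\,df/f$.

\begin{stat}{Proposition 7.2.2}
Let $(B,\iota)$ run over the marked abelian varieties up to isogeny.
\begin{itemize}
\item[(1)] The map $V(\bG_m)\oplus\bigoplus V(B,\iota)\to\mathcal H$ is injective.
\item[(2)] If one of $\mu,\nu,\mu+\nu$ is an integer, the class of $b_{\mu,\nu}(x)$ lies in $V(\bG_m)$.
\item[(3)] Otherwise it lies in a summand $V(B,\iota)$ that depends only on $(\mu,\nu)$. Two pairs $(\mu,\nu)$ give the same summand if and only if they give the same function
\[
k\longmapsto\langle k\mu\rangle+\langle k\nu\rangle-\langle k(\mu+\nu)\rangle
\]
on the integers prime to all denominators, where $\langle\ \rangle$ is the fractional part.
\end{itemize}
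\end{stat}

\begin{proof}
(1) An element of the kernel is defined on a single surface $X$. Functions that are multiplicatively independent modulo constants have linearly independent divisors. Taking residues therefore shows that the component in $V(\bG_m)$ is zero. Next, $B(\bC(X))/B(\bC)=\operatorname{Hom}(\operatorname{Jac}X,B)$. By Poincar\'e's reducibility theorem, the map
\[
\bigoplus_B\operatorname{Hom}(\operatorname{Jac}X,B)_\bQ\otimes_DH^1(B,\bQ)\longrightarrow H^1(X,\bQ)
\]
is injective. Extend scalars to $\bC$ and decompose into eigenlines.

(2) The form is defined on a rational curve. A parameter is a root of $1-x$, of $x$, or of $x/(1-x)$. Partial fractions give the result.

(3) Let $N\mu,N\nu\in\bZ$. On the Fermat curve $X_N:u^N+v^N=1$, with $x=u^N$, the form $b_{\mu,\nu}$ is of the second kind. It transforms by a character $\chi$ of the group $G$ of pairs of $N$-th roots of unity. We use the following facts \cite{Gr}: the $\chi$-eigenspace of $H^1(X_N,\bC)$ is a line; it has type $(1,0)$ if $\langle\mu\rangle+\langle\nu\rangle<1$ and type $(0,1)$ otherwise; and all simple factors of $\operatorname{Jac}X_N$ have complex multiplication.

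Choose $(B,\iota)$ and $\psi:X_N\to B$ so that $\psi^*\omega_\iota$ has a nonzero $\chi$-component. Let $P\in X_N(K)$ lie above $x$. Projecting onto the eigenspace, we find that the class of $b_{\mu,\nu}(x)$ is, up to a constant independent of $P$, the image of
\begin{equation}\label{symbol}
\sum_{g\in G}\chi(g)^{-1}\otimes\psi(gP)\in V(B,\iota).
\end{equation}

Let an automorphism $\sigma$ of $\bC$ act on the coefficients of cohomology. Then $\psi^*\omega_{\sigma\iota}$ has a nonzero $\sigma\chi$-component. So $\omega_{\sigma\iota}$ has the Hodge type of that eigenspace, which is recorded by the function in the statement. Conversely, the CM type of a simple abelian variety is primitive and determines the variety up to isogeny \cite{ST}. So the types of the $\omega_{\sigma\iota}$ determine $(B,\iota)$.
\end{proof}

Thus the relations between incomplete beta integrals are exactly those given by multiplicative relations in $K^\times$ and by the group law and complex multiplications of the factors of Fermat Jacobians, applied to \eqref{symbol}. The condition in (3) is the one that appears for beta values in \cite{WW}.

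\head{7.3 All relations in a finite family}

Consider finitely many pairs $(\theta_i,x_i)$. Divide the dense pairs into classes by Theorem 1.1, and let $Y_1,\dots,Y_q$ be the matrices of one pair from each class. Among the integrals that Lemma 7.2.1 attaches to the other pairs, choose $I_1,\dots,I_d$ whose classes form a basis of their span in $\mathcal H$. This span is described by Proposition 7.2.2.

\begin{stat}{Theorem 7.3.1}
Every hypergeometric function of the family is a $K$-linear form in the entries of one $Y_l$, or a $K$-affine form in $I_1,\dots,I_d$. The same holds for its derivatives and analytic continuations. The ideal of relations over $K$ between the entries of the $Y_l$ and $I_1,\dots,I_d$ is generated by the $q$ relations $\det Y_l=1$. In particular, the compositum of the fields $L(\theta_i,x_i)$ has transcendence degree $3q+d$ over $K$.
\end{stat}

\begin{proof}
The first two assertions follow from Theorem 1.1 and Lemma 7.2.1. The rest is the argument of \cite{Ko} and \cite[\S2]{Sh}, which we recall.

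By Proposition 2.2.1, the Galois group of $K(Y_1,\dots,Y_q)$ maps onto each factor and each pair of factors of $\SL_2^q$. It is therefore $\SL_2^q$, by the Goursat--Kolchin--Ribet lemma \cite[\S1.8]{Ka}. The group of $K(I_1,\dots,I_d)$ is a linear subspace of $\bG_a^d$. If it were proper, a nontrivial $\bC$-linear combination of $I_1,\dots,I_d$ would lie in $K$. The groups $\SL_2^q$ and $\bG_a^d$ have no nontrivial common quotient, so the transcendence degree is $3q+d$.

Finally, the coordinate ring of $\SL_2^q\times\bG_a^d$ over $K$ is a domain of dimension $3q+d$, and it maps onto the algebra generated by these functions. This map is therefore an isomorphism.
\end{proof}

\end{document}
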